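\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Slow convergence to two tangent balls]{Slow convergence of volume preserving mean curvature flow to two tangent balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that flat solutions of the volume preserving mean curvature flow in $\R^{n+1}$ need not converge exponentially fast when $n\ge2.$ We construct a smooth embedded solution which exists for all times and tends to two tangent balls. Its distance from the limit is of order $t^{-1/(n-2)}$ if $n\ge3,$ and lies between $e^{-C\sqrt t}$ and $e^{-c\sqrt t}$ in $\R^3.$
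\end{abstract}

\maketitle

\section{Introduction}

The volume preserving mean curvature flow is one of the simplest models for the relaxation of a drop under surface tension. A family of bounded sets $G(t)\subset\R^{n+1}$ moves by this flow if
\begin{equation}\label{flow}
V=\lambda(t)-H\qquad\text{on }\p G(t),
\end{equation}
where $V$ is the outer normal velocity, $H$ is the mean curvature and $\lambda(t)$ is the average of $H.$ Convex sets \cite{Gage,Hui87} and sets smoothly close to a ball \cite{ES} converge to a ball exponentially fast. Other sets may develop singularities, and one way of going past them is the minimizing movements method of \cite{ATW,LS}, adapted to \eqref{flow} in \cite{MSS}.

\begin{definition}
Given a bounded set $G_0$ of finite perimeter and $h>0,$ let $G_0^h=G_0$ and let $G^h_{k+1}$ minimize
$$
F\mapsto P(F)+\frac1h\int_F \mathrm{sd}_{G^h_k}\,dx+\frac1{\sqrt h}\,\big||F|-|G_0|\big|,
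$$
where $P$ is the perimeter and $\mathrm{sd}$ the signed distance, negative inside. A flat flow starting from $G_0$ is an $L^1$-limit of $t\mapsto G^h_{[t/h]}$ along a sequence $h\to0.$
\end{definition}

The question we address is whether every flat flow converges exponentially fast to a finite union of equal balls. For a fixed time step, exponential convergence holds in all dimensions \cite{MPS}. For flat flows it was proved in the plane by Julin, Morini, Ponsiglione and Spadaro \cite{JMPS}. In $\R^3,$ convergence up to translations of the balls is due to Julin and Niinikoski \cite{JN23}, and an exponential rate was obtained by Julin, Morini, Oronzio and Spadaro \cite{JMOS} under hypotheses which prevent the limit balls from touching. To our knowledge it has remained open whether tangent balls are a real obstruction.

We show that they are, so that the plane is exceptional (Theorem \ref{teo:main}): {\it for every $n\ge2$ there is a smooth set $G_0\subset\R^{n+1},$ diffeomorphic to a ball, whose flat flow is unique, is smooth for all times and converges to the union $G_\infty$ of two tangent balls. For large $t,$
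\begin{itemize}
\item[a)] $e^{-C\sqrt t}\le|G(t)\Delta G_\infty|\le e^{-c\sqrt t}$ if $n=2;$
\item[b)] $c\,t^{-\frac1{n-2}}\le|G(t)\Delta G_\infty|\le C\,t^{-\frac1{n-2}}$ if $n\ge3.$
\end{itemize}}

The solution consists of two nearly round drops joined by a small neck. The neck pulls the drops together, but its size, and hence its force, decreases with the gap between them. Such a neck is unstable: it tends either to pinch or to open up. We find our solution at the threshold between these two behaviours. Threshold arguments for rotational mean curvature flow appear in \cite{AAG}, and Chen and Sun \cite{CS} used one to construct immortal mean curvature flows in Riemannian manifolds in which a neck shrinks between two sheets. For \eqref{flow} the difficulty is that $\lambda$ is nonlocal and pushes the two drops against each other, so they could collide in finite time while the neck disappears.

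In Section \ref{sec:prelim} we fix the notation. In Section \ref{sec:comp} we construct barriers; although two solutions of \eqref{flow} cannot be compared, one solution can be compared with surfaces driven by its own $\lambda(t).$ We show in particular that a singularity at which the drops do not collide is stable (Proposition \ref{prop:pinch}). In Section \ref{sec:static} we estimate the energy and the gap in terms of the dissipation. In Section \ref{sec:initial} we choose the initial set. Finally, in Section \ref{sec:main} we show that the energy stays much smaller than the square of the gap, which excludes a collision and gives the rates. Appendix \ref{app} collects the facts we need on classical solutions.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $n\ge2$ and set $m:=n-1.$ We write $x=(\hat x,z)\in\R^n\times\R$ and $r:=|\hat x|.$ The open ball of radius $R$ centered at $(0,\zeta)$ is $B(\zeta,R),$ and $B^+:=B(1,1).$ The volume of the unit ball of $\R^k$ is $\omega_k,$ and $P_1:=(n+1)\omega_{n+1}.$ The letters $c,C$ denote positive constants depending only on $n.$ For small $r>0$ we set
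$$
\psi(r):=\int_r^1s^{-m}\,ds,\qquad e(r):=\frac{r^2}{\psi(r)}.
$$
Thus $e(r)=r^2/|\log r|$ if $n=2,$ while $e(r)$ is comparable to $r^n$ if $n\ge3.$ In both cases
\begin{equation}\label{small}
\sqrt{e(r)}=o(r)\qquad\text{as }r\to0.
\end{equation}

\subsection{Rotational droplets}
Our solutions are even in $z,$ and we work with their upper halves.

\begin{definition}[\bf Droplet]
A droplet is a set $E=\{0<z<Z,\ r<u(z)\},$ with $u>0$ on $[0,Z),$ $u(Z)=0$ and $|E|=\omega_{n+1},$ such that the double $\widehat E:=\{|z|<Z,\ r<u(|z|)\}$ has smooth boundary, its outer normal $\nu$ satisfies $\inf\nu_r/r>0,$ and $u'$ vanishes at most once in $(0,Z).$
\end{definition}

We let $\Sigma:=\p E\cap\{z>0\},$ and we call $a:=u(0)$ the {\it neck radius.} The {\it median} $\zeta$ is defined by $|E\cap\{z<\zeta\}|=|E|/2,$ and the {\it gap} is $d:=\zeta-1.$ We also set
$$
\cE:=\cH^n(\Sigma)-P_1,\qquad D:=\int_\Sigma(H-\lambda)^2,\qquad Q:=\int_\Sigma(H-n)^2 .
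$$
The isoperimetric inequality gives
\begin{equation}\label{isop}
\cE\ge-\omega_na^n,
\end{equation}
and since $\omega_na^n\le\cH^n(\Sigma),$ also $\cH^n(\Sigma)\ge P_1/2.$

Parametrize the profile of $\Sigma$ by arclength $s$ from $(a,0),$ with $(r_s,z_s)=(\sin\alpha,\cos\alpha),$ $|\alpha|\le\pi/2.$ Then $\nu=(\nu_r,\nu_z)=(\cos\alpha,-\sin\alpha)$ and
\begin{equation}\label{profile}
H=-\alpha_s+\frac{m\cos\alpha}{r},\qquad (r^m\nu_r)_s=Hr^mr_s.
\end{equation}

\begin{proposition}[\bf Classical flow]\label{prop:classical}
The maximal classical solution of \eqref{flow} starting from the double of a droplet consists of doubles of droplets $E(t),$ $t\in[0,T).$ On compact time intervals it depends continuously on the initial droplet, and $\cE'=-D.$
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{Round droplets}
Integrating \eqref{profile} by parts,
\begin{equation}\label{totalH}
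\int_\Sigma H=mn\omega_n\int(\alpha\sin\alpha+\cos\alpha)\,r^{m-1}ds.
\end{equation}
If $Z\le3$ and $u\le2,$ the profile has length at most $7.$ Hence in this case
\begin{equation}\label{Lambda}
0<\lambda\le\Lambda
\end{equation}
for some $\Lambda=\Lambda(n)\ge6.$ We set $\kappa:=1/(2\Lambda)$ and $r_1:=1/(\Lambda+2)\le1/8.$

\begin{definition}
A droplet is $\delta$-round if $|E\Delta B^+|<\delta,$ $\cE<\delta,$ $Z<3,$ and $u(z)<\kappa(3-z)$ whenever $5/2\le z\le Z.$
\end{definition}

Suppose that $|E\Delta B^+|\le\delta,$ $\cE\le\delta$ and $Z\le3.$ As $\delta\to0,$ the function $u,$ extended by zero, converges uniformly to the profile of $B^+.$ Indeed, $u$ first increases and then decreases, so the only possible obstruction is a horizontal spike at $z=1,$ and this would cost a definite amount of area. We fix $\delta_0=\delta_0(n)$ so small that these three conditions with $\delta=\delta_0$ imply
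$$
u\le2,\qquad u(5/2)<\kappa/2,\qquad u\ge1/2\ \text{ on }[1/4,7/4],
$$
that the maximum point of $u$ lies in $(3/4,5/4),$ and that $a$ and $|d|$ are smaller than the dimensional constants required in Section \ref{sec:static}. Note that $|d|\le C|E\Delta B^+|.$

Let $E$ be $\delta_0$-round. Over $\{r\le r_1\}$ it is the region $g_-(r)<z<g_+(r),$ where $g_+$ is decreasing, $g_-$ is nondecreasing, and $g_-=0$ on $[0,a].$ We call these graphs the upper and lower branches. Along the flow,
$$
\p_tg_-=\cN[g_-]\quad\text{for }r>a,\qquad \cN[g]:=\frac{g_{rr}}{1+g_r^2}+\frac{m g_r}{r}-\lambda(t)\sqrt{1+g_r^2}.
$$
Since $n\cH^n(\Sigma)=\int_\Sigma H\,x\cdot\nu$ and $\int_\Sigma x\cdot\nu=P_1,$ we have
\begin{equation}\label{DQ}
|\lambda-n|\le C(\sqrt D+|\cE|),\qquad D\le Q\le C(D+\cE^2).
\end{equation}

\begin{proposition}[\bf Round flows]\label{prop:round}
Suppose that $E(t_0)$ is $\delta_0$-round and that $|E(t)\Delta B^+|<\delta_0$ on $[t_0,t_1),$ where $t_1\le T.$ Then on this interval $E(t)$ is $\delta_0$-round, $(a^2)'\ge-2m,$ and
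\begin{equation}\label{motion}
|d(t)-d(s)|+|E(t)\Delta E(s)|\le C\int_s^t\sqrt D\le C\sqrt{(t-s)(\cE(s)-\cE(t))},\qquad s<t.
\end{equation}
If $t_1=T<+\infty,$ then $a(t)^2\le2m(T-t).$
\end{proposition}

This is also proved in Appendix \ref{app}.

\section{Comparison principles}\label{sec:comp}

Angenent \cite{Ang92} constructed an embedded self-shrinking hypersurface $\cT\cong\mathbb S^1\times\mathbb S^{n-1}$ which is invariant under rotations about the $z$-axis and disjoint from it. We scale it so that $\cT\subset\{r\ge2,\ |z|\le\Theta-1\}$ for some $\Theta=\Theta(n).$ Under mean curvature flow it shrinks to the origin in a time $t_{\cT}=t_{\cT}(n).$

\begin{definition}
A $\delta_0$-round droplet has a thin neck if $g_-(\rho)>\Theta\rho$ for some $\rho\in(0,\rho_0),$ where $\rho_0=\rho_0(n)\le r_1$ is the small constant fixed in the next proof.
\end{definition}

\begin{lemma}[\bf Thin necks pinch]\label{lem:thin}
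If $E(t_0)$ is $\frac{\delta_0}2$-round and has a thin neck, then $T<+\infty$ and $\cE\ge0$ on $[0,T).$
\end{lemma}

\begin{proof}
If $\rho_0$ is small, by \eqref{motion} the flow stays $\delta_0$-round until the time $\min\{T,t_0+\rho^2t_{\cT}\}.$ At time $t_0$ the distance between $\rho\cT$ and $\widehat E$ is at least $\rho.$ Let $\rho\cT$ move by mean curvature. Comparing curvatures at closest points and using \eqref{Lambda}, we see that the distance decreases at rate at most $\Lambda.$ So it stays above $\rho/2$ if $\rho_0$ is small. Since $0\in\widehat E(t),$ this forces $T\le t_0+\rho^2t_{\cT}.$ By Proposition \ref{prop:round}, $a\to0$ as $t\to T,$ and the conclusion follows from \eqref{isop} and the monotonicity of $\cE.$
\end{proof}

Next we attach two funnels to a ball. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,r_1/4]$ and $\chi=0$ on $[r_1/2,+\infty),$ and let
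$$
\Psi(r):=\int_r^{+\infty}\chi(s)\,e^{(\Lambda+2)s}s^{-m}\,ds.
$$
By the choice of $r_1,$ the function $\Psi$ is convex. Moreover $\Psi\ge\psi-C,$ and $\Psi/\psi\to1$ as $r\to0.$ Define
$$
U(\zeta,R,\epsilon):=\big\{r<R,\ |z-\zeta|<\sqrt{R^2-r^2}+\epsilon\Psi(r)\big\}.
$$

\begin{lemma}[\bf Funnel barriers]\label{lem:funnel}
There is $C_1=C_1(n)$ with the following property. If $\epsilon>0,$ $0<\lambda(t)\le\Lambda,$ $R(t)\ge3/4$ and $R'=\lambda-n/R+C_1\epsilon,$ then the boundary of $U(\zeta,R(t),\epsilon)$ satisfies $V>\lambda-H.$
\end{lemma}

\begin{proof}
This is clear where $r\ge r_1.$ By symmetry it remains to consider the graph of $g=f-\epsilon\Psi,$ where $f=\zeta-\sqrt{R^2-r^2},$ and to show that $\cN[g]>g_t.$ We have $\cN[f]-f_t\ge C_1\epsilon$ and $0\le f_{rr}\le2.$ The function $p:=-\epsilon\Psi'$ is nonnegative and nonincreasing, so
$$
\cN[g]-\cN[f]\ge p'+\frac{mp}{r}-(\Lambda+2)p=\epsilon\chi'e^{(\Lambda+2)r}r^{-m}\ge-C\epsilon.\qedhere
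$$
\end{proof}

The main result of this section is a converse to Lemma \ref{lem:thin}.

\begin{proposition}[\bf Singularities have thin necks]\label{prop:pinch}
There is $\mu=\mu(n)$ with the following property. Let $T<+\infty,$ let $E(t)$ be $\delta_0$-round on $[t_0,T),$ and let $0<r_2\le\min\{r_1,\frac1{4\mu}\}.$ Assume that
\begin{align}
g_-(r_2,t)&>\mu r_2^2&&\text{for }t\in[t_0,T),\label{side}\\
g_-(r,t_0)&>\mu\big(r^2-(2m+\tfrac12)(T-t_0)\big)&&\text{for }r\in[0,r_2].\label{bottom}
\end{align}
Then $E(t)$ has a thin neck for some $t\in[t_0,T).$
\end{proposition}

\begin{proof}
Write $\tau=T-t,$ and recall that $a^2\le2m\tau.$

{\bf Case 1.} There are $\beta>0$ and $t_j\to T$ with $a(t_j)^2\ge2\beta\tau_j.$

Let $\Phi=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$ and $S=H-x\cdot\nu/(2\tau).$ Huisken's monotonicity formula \cite{Hui90}, with the additional velocity $\lambda,$ gives
$$
\frac d{dt}\int_{\p\widehat E}\Phi=\int_{\p\widehat E}(\lambda S-S^2)\Phi\le\frac12\int_{\p\widehat E}(\Lambda^2-S^2)\Phi.
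$$
Hence $\int S^2\Phi$ is integrable in time up to $T.$ On $[t_j,t_j+\beta\tau_j/(2m)]$ we have $a^2\ge\beta\tau_j,$ and in these intervals we can choose times $t_j'$ along which $\tau\int S^2\Phi\to0.$

Rescale the profiles at the times $t_j'$ by $\tau^{-1/2}.$ On any bounded interval of arclength they eventually satisfy $r\ge\sqrt\beta$ and $0\le\alpha\le\pi/2.$ By \eqref{profile}, a subsequence converges in $C^1_{\rm loc}([0,+\infty))$ to a solution of
$$
\alpha_s=\frac{m\cos\alpha}r-\frac w2,\qquad w:=r\cos\alpha-z\sin\alpha,\qquad\alpha(0)=z(0)=0,
$$
with $0\le\alpha\le\pi/2.$ We have $w_s=-\alpha_s(r\sin\alpha+z\cos\alpha),$ and the bracket is positive for $s>0.$ If $w$ were negative somewhere, it would decrease from then on, and $\alpha$ would be unbounded. Thus $w\ge0.$

By rotation and reflection the limit curve generates a smooth complete embedded self-shrinker with $H=w/2\ge0$ and polynomial volume growth. By \cite[Theorem 0.17]{CM}, which extends \cite{Hui90}, such a hypersurface is a generalized cylinder. So $w$ is constant, and $\alpha\equiv0.$ Therefore $E(t_j')$ has a thin neck for large $j,$ with $\rho=2a.$

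{\bf Case 2.} $a^2=o(\tau)$ as $t\to T.$

Choose a smooth concave nondecreasing function $\phi$ on $(0,+\infty)$ with $\phi'(y)=\eta(1+1/y)$ for $y\le1/2,$ with $\phi=1$ for $y\ge1,$ and with $|\phi''|\le C\eta$ on $[1/2,1].$ If $\eta$ is a small absolute constant, $\phi$ has a zero $y_0<1/2,$ and
\begin{equation}\label{phi}
\phi''+\frac{\phi'}y-\Big(\frac y2+\frac14\Big)\phi'+\frac\phi4\ge\frac\eta2\qquad\text{for }y\ge y_0.
\end{equation}
Indeed, the left-hand side is at least $\eta/(4y)$ for $y\le1/2,$ and at least $1/4-C\eta$ for $y\ge1/2.$ We set $\mu:=10\Lambda/(\eta y_0^2).$

Take $t_1$ close to $T,$ put $\tau_1=T-t_1,$ and on $[0,r_2]\times[t_0,t_1]$ consider
$$
f=\mu\big(r^2-\ell(t)^2\big),\qquad\ell(t)^2=(2m+1)(t_1-t)+\tfrac12y_0^2\tau_1.
$$
We have $a<\ell.$ This follows from $a^2\le2m\tau$ if $t_1-t\ge2m\tau_1,$ and from $a^2=o(\tau_1)$ otherwise. Since $2\mu r\le1/2,$
$$
\cN[f]\ge(2m+\tfrac85)\mu-2\Lambda>(2m+1)\mu=f_t.
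$$
By \eqref{side} and \eqref{bottom}, $f<g_-$ when $r=r_2$ or $t=t_0.$ A first contact point would have $r\ge\ell>a,$ where $g_-$ is a smooth solution. Hence there is none, and
\begin{equation}\label{stage1}
g_-(y_0\sqrt{\tau_1},t_1)>\tfrac12\mu y_0^2\tau_1.
\end{equation}

Now, for $t_1\le t<T$ and $y_0\sqrt\tau\le r\le r_2,$ consider
$$
\tilde f=A\tau^{1/4}\phi(r/\sqrt\tau),\qquad A=\tfrac14\mu y_0^2\tau_1^{3/4}.
$$
We may assume that $a<y_0\sqrt\tau$ and $\Lambda\sqrt\tau\le1/4$ for $t\ge t_1,$ and that $\tau_1\le r_2^2.$ Then $\tilde f<g_-$ on the parabolic boundary, by \eqref{side}, \eqref{stage1} and the monotonicity of $g_-.$ As $\tilde f$ is concave and nondecreasing in $r,$ \eqref{phi} gives
$$
\cN[\tilde f]-\tilde f_t\ge\tilde f_{rr}+\frac{\tilde f_r}{r}-\Lambda(1+\tilde f_r)-\tilde f_t\ge\frac\eta2A\tau^{-3/4}-\Lambda>0.
$$
Therefore $g_-(\sqrt\tau,t)>A\tau^{1/4},$ which exceeds $\Theta\sqrt\tau$ for small $\tau.$
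\end{proof}

\section{Estimates for round droplets}\label{sec:static}

In this section $E$ is a fixed $\delta_0$-round droplet. The outward deviations of its branches from the sphere $\p B(\zeta,1)$ are
$$
h_\pm(r):=\pm(g_\pm(r)-\zeta)-\sqrt{1-r^2},\qquad0\le r\le r_1.
$$
We use the first integral of Delaunay surfaces, $F:=r^m(\nu_r-r).$ By \eqref{profile}, $F_s=(H-n)r^mr_s.$ Moreover $F=(1-a)a^m$ at the neck and $F=0$ at the top. The Cauchy--Schwarz inequality gives
\begin{equation}\label{fluxglobal}
|F|\le C\sqrt Q\ \text{ on }\Sigma,\qquad a^m\le C\sqrt Q,
\end{equation}
and, with $\theta(r):=C_2\sqrt Q\,r^{1-n/2}$ for a suitable $C_2=C_2(n),$
\begin{equation}\label{flux}
\begin{aligned}
|\nu_r-r|&\le\theta(r)&&\text{on the upper branch,}\\
|\nu_r-r-(1-a)(a/r)^m|&\le\theta(r)&&\text{on the lower branch.}
\end{aligned}
\end{equation}
Below $Q_0=Q_0(n)$ is a small constant. If $Q\le Q_0,$ we let $\varrho$ be the smallest radius $r\ge16a$ with $\theta(r)\le1/16.$ Then $\varrho\le r_1,$ and
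\begin{equation}\label{varrho}
\varrho=16a\ \text{ if }n=2,\qquad\varrho\le C\big(a+Q^{\frac1{n-2}}\big)\ \text{ if }n\ge3.
\end{equation}

\begin{lemma}\label{lem:heights}
Let $Q\le Q_0.$ Then $|E\Delta B(\zeta,1)|\le C\sqrt Q,$ and $|x-(0,\zeta)-\nu|\le C\sqrt Q$ on $\Sigma\cap\{r\ge r_1\}.$ For $0<r\le r_1$ we have
\begin{align}
h_+(r)&\ge-C\theta(r),& h_-(r)&\ge(1-a)a^m\psi(r)-C\theta(r)\quad\text{if }r\ge a,\label{hlow}\\
h_+(r)&\le C\theta(r)\quad\text{if }\theta(r)\le\tfrac1{16},& h_-(r)&\le\tfrac98a^m\psi(r)+C\theta(r)\quad\text{if }r\ge\varrho.\label{hup}
\end{align}
In particular,
\begin{equation}\label{neck}
(1-a)a^m\psi(a)\le d+a^2+C\theta(a).
\end{equation}
\end{lemma}

\begin{proof}
Along the profile, $|(x-\nu)_s|=|1+\alpha_s|=|n-H+mF/r^n|,$ and the radial component of $x-\nu$ is $-F/r^m.$ By \eqref{fluxglobal} there is $\zeta'$ such that $|x-(0,\zeta')-\nu|\le C\sqrt Q$ on the arc $\{r\ge r_1\}.$ We first prove the lemma with $\zeta'$ in place of $\zeta.$

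We have $|h_\pm(r_1)|\le C\sqrt Q,$ and on both branches
$$
-h_\pm'=J(\nu_r)-J(r),\qquad J(y):=\frac{y}{\sqrt{1-y^2}}.
$$
The function $J$ is convex on $[0,1),$ and $1\le J'\le9/8$ on $[0,1/4].$ Hence $-h_\pm'\ge J'(r)(\nu_r-r),$ while $|h_\pm'|\le\frac98|\nu_r-r|$ where $|\nu_r-r|\le1/8.$ We integrate from $r$ to $r_1,$ using \eqref{fluxglobal}, \eqref{flux} and the fact that $\theta$ is nonincreasing. This gives \eqref{hlow} and \eqref{hup}.

For $r<a$ we have $h_-(r)\ge h_-(a)-a^2.$ Together with \eqref{hlow} and the estimate on $\{r\ge r_1\},$ this gives $|B(\zeta',1)\setminus E|\le C\sqrt Q.$ The two sets have equal volume, so $|E\Delta B(\zeta',1)|\le C\sqrt Q,$ and therefore $|\zeta-\zeta'|\le C\sqrt Q.$ Thus we may replace $\zeta'$ by $\zeta.$ Finally, \eqref{neck} follows from \eqref{hlow}, since $h_-(a)=\zeta-\sqrt{1-a^2}\le d+a^2.$
\end{proof}

To bound the energy from above we use the radial vector field, as in \cite{FJ}. Let $E\subset\{z>0\}$ be a bounded piecewise smooth set of volume $\omega_{n+1},$ let $x_0=(0,z_0)\in E,$ and let $\xi=(x-x_0)/|x-x_0|.$ Since $\operatorname{div}\xi=n/|x-x_0|$ is radially decreasing, $\int_E\operatorname{div}\xi\le P_1.$ Hence
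\begin{equation}\label{calib}
\cE\le\frac12\int_\Sigma|\nu-\xi|^2-\int_{\p E\cap\{z=0\}}\frac{z_0}{|x-x_0|}.
\end{equation}

\begin{proposition}[\bf Energy and dissipation]\label{prop:energy}
Assume that $d>0.$ Then
\begin{itemize}
\item[a)] $\cE\le C(Q+e(d));$
\item[b)] if $E$ has no thin neck, then $Q\ge c\,d^2/\psi(d)^2.$
\end{itemize}
\end{proposition}

\begin{proof}
Both assertions are trivial if $Q>Q_0,$ so let $Q\le Q_0.$

a) We apply \eqref{calib} with $z_0=\zeta,$ and note that $|\nu-\xi|\le2|x-x_0-\nu|.$ The region $\{r\ge r_1\}$ contributes at most $CQ.$ On $\{\varrho\le r\le r_1\}$ both branches have bounded slope, and $|\nu-\xi|\le C((a/r)^m+\theta(r))$ by \eqref{flux} and Lemma \ref{lem:heights}. So this region contributes at most $C(a^{2m}\psi(a)+Q).$

Let $A$ be the area of $\Sigma\cap\{r<\varrho\}.$ The field $(\hat x,0)$ has tangential divergence at least $m,$ and is orthogonal to the conormal along the neck. Thus
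$$
mA\le\varrho\int_{\Sigma\cap\{r<\varrho\}}|H|+C\varrho^n\le n\varrho A+\varrho\sqrt{QA}+C\varrho^n.
$$
Since $n\varrho\le m/2,$ \eqref{varrho} gives $A\le C(a^n+Q).$ Altogether, $\cE\le C(Q+a^{2m}\psi(a)).$

As $a$ is small and $a^m\psi(a)\ge ca,$ \eqref{neck} implies that either $a^m\psi(a)\le C\theta(a)$ or $a^m\psi(a)\le4d.$ In the first case $a^{2m}\psi(a)\le C\theta(a)^2/\psi(a)\le CQ.$ In the second case $a\le Cd,$ and $a^{2m}\psi(a)\le16d^2/\psi(a)\le Ce(d).$

b) Let $\rho=CQ^{\frac1{2m}}.$ By \eqref{fluxglobal} and \eqref{varrho} we can choose $C$ so that $\rho\ge\varrho,$ and then $\rho<\rho_0$ if $Q_0$ is small. By \eqref{hup},
$$
d\le g_-(\rho)+h_-(\rho)\le\Theta\rho+C\sqrt Q\,\psi(\rho).
$$
The right-hand side is at most $CQ^{\frac1{2m}}$ if $n\ge3,$ and at most $C\sqrt Q\,|\log Q|$ if $n=2.$ This proves b).
\end{proof}

We now place $E$ between two barriers. Set
$$
\epsilon(d):=\frac{3d}{2|\log d|}\ \text{ if }n=2,\qquad\epsilon(d):=d^{\,n-5/4}\ \text{ if }n\ge3.
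$$
Then $\epsilon(d)=o(d),$ and for any fixed $K\ge1$ and all sufficiently small $d$
\begin{equation}\label{eps}
\epsilon(d)\Psi(Kd)\ge\tfrac54d,\qquad\epsilon(d)\Psi(\sqrt d/K)\le\tfrac45d.
\end{equation}
We say that $E$ is {\it $\sigma$-trapped} if $\overline{B(\zeta,1-\sigma)}\subset E$ and $\overline E\subset U(\zeta,1+\sigma,\epsilon(d)).$

\begin{lemma}\label{lem:trapped}
Fix $M>0.$ If $d>0$ is small and $Q\le Me(d),$ then $E$ is $\sigma$-trapped with $\sigma=o(d).$
\end{lemma}

\begin{proof}
Constants may now depend on $M.$ By \eqref{neck} and \eqref{varrho} we have $a\le\varrho\le Cd.$ If $n=2,$ \eqref{neck} gives more precisely $a\le(1+o(1))d/|\log d|.$ In all dimensions, therefore, $\frac98a^m\le\epsilon(d).$ By Lemma \ref{lem:heights} and \eqref{small}, it suffices to show that
$$
-o(d)\le h_\pm\le o(d)+\epsilon(d)\Psi\qquad\text{on }(0,r_1].
$$

Since $\theta(d^{3/4})=o(d),$ the lower bound follows from \eqref{hlow} for $r\ge d^{3/4}.$ For smaller $r,$ the monotonicity of $g_\pm$ gives $h_\pm(r)\ge h_\pm(d^{3/4})-d^{3/2}.$

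For the upper bound, note that $\theta=o(d)$ if $n=2.$ If $n\ge3,$ then $\theta(r)\le d^{9/8}+Cd^{\,n-9/8}r^{2-n}$ and $a^m=o(\epsilon(d)).$ So the bound holds wherever \eqref{hup} applies. On the lower branch, for $r\le\varrho,$ we have $h_-\le d+r^2\le\epsilon(d)\Psi$ by \eqref{eps}. On the upper branch, $\theta(r)>1/16$ requires $n\ge3$ and $r^{n-2}\le Cd^n,$ and then $h_+\le3\le\epsilon(d)\Psi.$
\end{proof}

\section{Choice of the initial droplet}\label{sec:initial}

We write $r_2(d):=\sqrt{d/(10\mu)},$ with $\mu$ as in Proposition \ref{prop:pinch}.

\begin{lemma}\label{lem:family}
There is $L=L(n)$ such that for all small $d_1>0$ there is a family of droplets $E_b,$ $b\in[d_1^2,Ld_1],$ continuous in the smooth topology, with the following properties, uniformly in $b$ as $d_1\to0.$
\begin{itemize}
\item[a)] $d=(1+o(1))d_1,$ $|E_b\Delta B^+|\le Cd_1,$ $Z<5/2$ and $\cE\le Ce(d).$
\item[b)] $E_b$ is $\sigma$-trapped with $\sigma=o(d).$
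\item[c)] $g_-(r)>\mu\big(r^2-(1+\frac1{4m})a^2\big)$ for $r\in[0,r_2(d)].$
\item[d)] $E_b$ has a thin neck for $b=d_1^2,$ and $\cE<0$ for $b=Ld_1.$
\end{itemize}
\end{lemma}

\begin{proof}
Let $f(r)=1+d_1-\sqrt{1-r^2},$ $\epsilon_b=f(b)/\Psi(b)$ and $g=f-\epsilon_b\Psi.$ Then $g$ is increasing and $g(b)=0.$ Set
$$
A_b:=B(1+d_1,1)\cup\{r<r_1,\ \max\{g(r),0\}<z<1\}.
$$
We have $\epsilon_b\le\frac34\epsilon(d_1)$ and $0\le|A_b|-\omega_{n+1}\le C\epsilon_b.$ So $|\vartheta A_b|=\omega_{n+1}$ for some $\vartheta=1-o(d_1)\le1.$ We first check the assertions for $\vartheta A_b.$ The first three in a) are clear, and b) follows from $\vartheta\Psi(r/\vartheta)\le\Psi(r).$

Take $x_0=(0,1+d_1)$ and put $y=\epsilon_br^{-m}.$ On the graph of $g$ we have $|\nu-\xi|\le C\min\{1,y\}$ and $g'\le C(1+y).$ Elsewhere on the free boundary $\nu=\xi.$ By \eqref{calib} and scaling,
$$
\vartheta^{-n}\cE(\vartheta A_b)\le C\epsilon_b^2\psi(b)-\tfrac12\omega_nb^n\le\frac{Cd_1^2}{\psi(b)}-\tfrac12\omega_nb^n.
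$$
We fix $L$ so large that the right-hand side is negative for $b=Ld_1.$ It is at most $Ce(d_1)$ for all $b\le Ld_1.$

For $r\ge b$ we have
\begin{equation}\label{gconc}
g(r)\ge d_1\Big(1-\frac{\Psi(r)}{\Psi(b)}\Big).
\end{equation}
The right-hand side is concave, vanishes at $b,$ and is at least $d_1/3$ at $r=\frac32r_2(d_1).$ Hence $g(r)\ge\mu(r^2-b^2)$ up to that radius, which gives c). For $b=d_1^2,$ \eqref{gconc} gives $g(2b)\ge cd_1/|\log d_1|>2\Theta b.$ This proves d).

It remains to round the corner at $z=0.$ Let $q$ be a smooth even positive function with $q(z)=|z|$ for $|z|\ge1$ and $q'>0$ for $z>0.$ Replace the profile $u(z)$ of $A_b$ by $u(\eta q(z/\eta)),$ and dilate to restore the volume. We obtain a continuous family of droplets. As $\eta\to0,$ with $d_1$ fixed, their profile curves and areas converge to those of $\vartheta A_b,$ uniformly in $b.$ So a)--d) hold for small $\eta.$
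\end{proof}

\begin{proposition}[\bf Threshold solution]\label{prop:threshold}
For all small $d_1$ there is $b$ such that the flow starting from $E_b$ satisfies $\cE\ge0$ on $[0,T),$ and has no thin neck at any time at which it is $\frac{\delta_0}2$-round.
\end{proposition}

\begin{proof}
Let $I_1$ be the set of $b$ for which $E_b(t)$ is $\frac{\delta_0}2$-round and has a thin neck for some $t.$ Let $I_2$ be the set of $b$ for which $\cE(t)<0$ for some $t.$ These sets are relatively open in $[d_1^2,Ld_1]$ by Proposition \ref{prop:classical}, nonempty by Lemma \ref{lem:family}, and disjoint by Lemma \ref{lem:thin}. So they do not cover the interval.
\end{proof}

\section{Slow convergence}\label{sec:main}

Let $G_\infty:=B(1,1)\cup B(-1,1).$

\begin{theorem}[\bf Failure of exponential convergence]\label{teo:main}
Let $n\ge2.$ There is a smooth bounded open set $G_0\subset\R^{n+1},$ diffeomorphic to a ball, such that the classical solution $G(t)$ of \eqref{flow} starting from $G_0$ exists and is embedded for all $t\ge0,$ and is the only flat flow starting from $G_0.$ For all large $t$ the following holds.
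\begin{itemize}
\item[a)] If $n=2,$ both $|G(t)\Delta G_\infty|$ and $P(G(t))-P(G_\infty)$ lie between $e^{-C\sqrt t}$ and $e^{-c\sqrt t}.$
\item[b)] If $n\ge3,$ then
$$
c\le t^{\frac1{n-2}}\,|G(t)\Delta G_\infty|\le C,\qquad c\le t^{\frac n{n-2}}\big(P(G(t))-P(G_\infty)\big)\le C.
$$
\end{itemize}
The maximal curvature of $\p G(t)$ tends to infinity. Moreover, $G_0$ can be chosen arbitrarily close to $G_\infty$ in $L^1$ and in perimeter.
\end{theorem}

Three auxiliary results come first. From now on $E(t),$ $t\in[0,T),$ is the solution given by Proposition \ref{prop:threshold}. We use a small number $\delta=\delta(n)\le\delta_0/2,$ and we take $d_1$ small depending on $\delta.$ A term $o(d)$ is an arbitrarily small multiple of $d$ when $\delta$ is small.

By \eqref{DQ}, Proposition \ref{prop:energy} a) and Lemma \ref{lem:family} a), there is $C_0=C_0(n)$ such that
\begin{equation}\label{loj}
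\cE(0)\le2C_0e(d(0)),\qquad\text{and}\qquad\cE\le C_0(D+e(d))
\end{equation}
whenever $E(t)$ is $\delta$-round and $d>0.$

\begin{proposition}[\bf A priori bounds]\label{prop:apriori}
For all $t\in[0,T)$ the droplet $E(t)$ is $\delta$-round, and
\begin{equation}\label{regime}
d>0,\qquad0\le\cE\le4C_0e(d),\qquad D\ge c\,\frac{d^2}{\psi(d)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $[0,t_*)$ be the maximal subinterval of $[0,T)$ on which $|E\Delta B^+|<\delta,$ $d>0$ and $\cE<5C_0e(d).$ On this interval $E(t)$ is $\delta$-round and has no thin neck. As $\cE^2=o(d^2/\psi(d)^2),$ the last inequality in \eqref{regime} follows from Proposition \ref{prop:energy} b) and \eqref{DQ}. We show that none of the three conditions can fail at $t_*,$ so that $t_*=T.$

First, by \eqref{motion} and \eqref{small},
\begin{equation}\label{slow}
|d(t)-d(s)|\le C\sqrt{(t-s)\,e(d(s))},\qquad\text{which is $o(d(s))$ if }0\le t-s\le2.
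\end{equation}
So $d$ cannot reach zero in finite time.

Next, suppose that $\cE(t)>2C_0e(d(t)),$ and let $s<t$ be the last time at which equality holds. On $[s,t]$ we have $D\ge\cE/(2C_0)$ by \eqref{loj}. Hence
$$
|d(t)-d(s)|\le C\int_s^t\sqrt D\le C\int_s^t\frac{D}{\sqrt{\cE}}\le C\sqrt{\cE(s)}=o(d(s)).
$$
Thus $\cE(t)\le\cE(s)=2C_0e(d(s))\le4C_0e(d(t)).$

Finally, fix a small $\delta'>0.$ While $\delta'/2\le d\le\delta'$ we have $D\ge c(\delta')>0.$ To cross this range the flow would need $\delta'/2\le C\int\sqrt D\le C\cE(0)/\sqrt{c(\delta')},$ which is false for small $d_1.$ So $d\le\delta'.$ If $1\le t<t_*,$ there is $s\in[t-1,t]$ with $D(s)\le\cE(0).$ Lemma \ref{lem:heights} at time $s$ and \eqref{motion} give
$$
|E(t)\Delta B^+|\le C\big(\delta'+\sqrt{\cE(0)}\big).
$$
For $t\le1$ the same bound follows from Lemma \ref{lem:family} a). It is less than $\delta/2$ if first $\delta'$ and then $d_1$ are chosen small.
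\end{proof}

We call $t_0$ a {\it starting time} for $t\in[0,T],$ $t<+\infty,$ if $E(t_0)$ is $\sigma$-trapped with $\sigma=o(d(t_0)),$ and either $t_0=0$ and $t\le2,$ or $t_0\in[t-2,t-1].$ Starting times always exist. For $t\le2$ this is Lemma \ref{lem:family} b). For $t>2$ we choose $t_0$ with $D(t_0)\le\cE(t-2)\le Ce(d(t_0))$ and apply Lemma \ref{lem:trapped}. By \eqref{DQ} and \eqref{regime},
\begin{equation}\label{intlambda}
\int_{t_0}^t|\lambda-n|=o(d(t_0)).
\end{equation}

\begin{lemma}[\bf Size of the neck]\label{lem:neck}
There is $K=K(n)$ such that $a\le Kd$ on $[0,T).$
\end{lemma}

\begin{proof}
Let $t_0$ be a starting time for $t,$ and solve $R'=\lambda-n/R$ with $R(t_0)=1-\sigma.$ By \eqref{intlambda} and Gronwall's lemma, $R=1+o(d)$ on $[t_0,t].$ The ball $B(\zeta(t_0),R)$ moves by \eqref{flow} with the same function $\lambda,$ so it stays inside $\widehat E.$ Together with \eqref{slow}, this shows that
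$$
g_-(r)\le2d+r^2\qquad\text{for }r\le r_1\text{ and at all times.}
$$
On the other hand $g_-'\ge\nu_r,$ so \eqref{flux} gives $g_-(2a)\ge a(2^{-n}-\theta(a)).$ Consequently, if $a>2^{n+3}d,$ then $\theta(a)\ge2^{-n-1}.$ In that case $Q\ge ca^{n-2},$ and $D\ge cd^{\,n-2}$ by \eqref{DQ} and \eqref{regime}.

Suppose now that $a(t)>Kd(t),$ with $K\ge2^{n+5}.$ By Proposition \ref{prop:round} the flow exists for a further time $K^2d(t)^2/(4m),$ during which $a\ge Kd(t)/\sqrt2.$ By \eqref{slow} the preceding bound on $D$ applies throughout. Since the energy stays nonnegative, $\cE(t)\ge cK^2d(t)^n.$ As $e(d)\le Cd^n,$ this contradicts \eqref{regime} if $K$ is large.
\end{proof}

\begin{proposition}[\bf Long time existence]\label{prop:long}
$T=+\infty.$
\end{proposition}

\begin{proof}
Suppose that $T<+\infty,$ and let $t_0$ be a starting time for $T.$ Put $d_0=d(t_0),$ $\epsilon=\epsilon(d_0)$ and $U(t)=U(1+d_0,R(t),\epsilon),$ where
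$$
R'=\lambda-n/R+C_1\epsilon,\qquad R(t_0)=1+\sigma.
$$
By \eqref{intlambda}, $R=1+o(d_0)$ on $[t_0,T).$ By Lemma \ref{lem:neck} and \eqref{slow}, $a\le2Kd_0$ on this interval. So the first inequality in \eqref{eps} shows that the disc $\{z=0,\ r\le a(t)\}$ lies in $U(t).$ By Lemma \ref{lem:funnel}, $\Sigma(t)$ cannot have a first contact with $\p U(t)$ at a point with $z>0.$ Hence $E(t)\subset U(t)$ on $[t_0,T).$

For $r_2=r_2(d_0),$ the second inequality in \eqref{eps} now gives
$$
g_-(r_2,t)\ge1+d_0-R(t)-\epsilon\Psi(r_2)\ge\frac{d_0}6>\mu r_2^2,
$$
which is \eqref{side}. If $T-t_0\ge1,$ the right-hand side of \eqref{bottom} is negative. Otherwise $t_0=0,$ and \eqref{bottom} follows from Lemma \ref{lem:family} c) and $a(0)^2\le2mT.$ By Proposition \ref{prop:pinch} some $E(t)$ has a thin neck. Since $E(t)$ is $\delta$-round, this contradicts Proposition \ref{prop:threshold}.
\end{proof}

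\begin{proof}[\bf Proof of Theorem \ref{teo:main}]
Let $G(t):=\widehat{E}(t).$ This is a global embedded classical solution. Julin and Niinikoski \cite{JN24} proved that every flat flow starting from a bounded open $C^{1,1}$ set agrees with the classical solution for as long as the latter exists. So $G(t)$ is the only flat flow starting from $G_0:=G(0).$

{\bf Step 1.} Lower bounds. By \eqref{slow}, the gap needs a time at least $c\psi(y)$ to pass from a value $y$ to $y/2.$ We sum over the levels $y=2^{-j}d(0),$ $j\ge0,$ with $y\ge2d(t).$ If $d(t)\le d(0)/2,$ this gives $t\ge cd(t)^{2-n}$ for $n\ge3,$ and $t\ge c\log^2(d(0)/d(t))$ for $n=2.$ Therefore, for large $t,$
$$
d(t)\ge ct^{-\frac1{n-2}}\ \text{ if }n\ge3,\qquad d(t)\ge e^{-C\sqrt t}\ \text{ if }n=2.
$$
Since $\cE(t)\ge\int_t^{2t}D,$ \eqref{regime} yields $\cE(t)\ge ct^{-\frac n{n-2}}$ and $\cE(t)\ge e^{-C\sqrt t}$ respectively.

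{\bf Step 2.} Upper bounds. By \eqref{regime} we have $-\cE'\ge c\,\cE^{2m/n}$ if $n\ge3,$ and $-\cE'\ge c\,\cE/|\log d|\ge c\,\cE/|\log\cE|$ if $n=2.$ Hence
$$
\cE(t)\le Ct^{-\frac n{n-2}}\ \text{ if }n\ge3,\qquad\cE(t)\le e^{-c\sqrt t}\ \text{ if }n=2.
$$
Choose $s\in[t/2,t]$ with $D(s)\le2\cE(t/2)/t.$ By \eqref{regime} and \eqref{motion},
$$
\frac{d(s)}{\psi(d(s))}\le C\sqrt{\frac{\cE(t/2)}{t}},\qquad d(t)\le d(s)+C\sqrt{t\,\cE(t/2)}.
$$
For large $t$ this gives $d(t)\le Ct^{-\frac1{n-2}}$ and $d(t)\le e^{-c\sqrt t}$ respectively.

{\bf Step 3.} Conclusion. We have $P(G(t))-P(G_\infty)=2\cE(t)$ and $|G(t)\Delta G_\infty|=2|E(t)\Delta B^+|\ge cd(t).$ If $t_0$ is a starting time for $t,$ then $|E(t_0)\Delta B^+|\le Cd(t_0).$ By \eqref{motion} and \eqref{slow} it follows that $|E(t)\Delta B^+|\le Cd(t).$ This proves a) and b). Along the neck one principal curvature equals $1/a,$ which tends to infinity by Lemma \ref{lem:neck}. The last assertion follows from Lemma \ref{lem:family} a), since $d_1$ can be taken arbitrarily small.
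\end{proof}

\appendix

\section{Classical solutions}\label{app}

The arguments below are standard for rotational flows; compare \cite{AAG,AK}.

\begin{proof}[\bf Proof of Proposition \ref{prop:classical}]
For smooth closed hypersurfaces, \eqref{flow} has a unique maximal smooth solution. It depends continuously on the initial datum, and it continues as long as the surfaces stay in a compact family in $C^{2}$ \cite{ES}. By uniqueness the symmetries are preserved. The volume is constant, and the first variation of area gives $\cE'=-D.$

In the normal parametrization, $(\p_t-\Delta)\nu_i=|A|^2\nu_i$ and $(\p_t-\Delta)x_i=\lambda\nu_i,$ where $A$ is the second fundamental form. Let $\eta>0$ solve $\eta'=-|\lambda|\eta^2$ with $\eta(0)=\inf\nu_r/r.$ On the half $\{x_1\ge0\}$ of the surface, the function $w=\nu_1-\eta x_1$ satisfies
$$
(\p_t-\Delta)w\ge(|A|^2-\eta\lambda)w,
$$
and it vanishes on the boundary. Hence $w\ge0,$ that is,
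\begin{equation}\label{graph}
\nu_r\ge\eta(t)\,r.
\end{equation}
In particular the surface remains the embedded rotation graph of a function $u.$

Along the upper half of the profile, $\nu_z$ solves a linear parabolic equation in one space variable, vanishes at the neck and is positive near the top. The number of its interior zeros does not increase \cite{Ang88}. So $u'$ vanishes at most once in $(0,Z).$
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:round}]
The function $u$ solves
\begin{equation}\label{ueq}
u_t=\frac{u_{zz}}{1+u_z^2}-\frac mu+\lambda\sqrt{1+u_z^2}.
\end{equation}
Since $\cE$ does not increase, roundness can fail only through a first contact of $\Sigma$ with the cone $\{r=\kappa(3-z),\ 5/2\le z\le3\}.$ Up to that time \eqref{Lambda} holds. The contact is not at $z=5/2$ by the choice of $\delta_0,$ and it is not at the vertex because $\Sigma$ is smooth. At any other first contact point, \eqref{ueq} would give $0\le u_t\le-2/\kappa+2\Lambda<0.$

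At $z=0$ we have $u_{zz}\ge0,$ so $a'\ge-m/a.$ Next, $\omega_nu(\zeta)^n\zeta'=-\int_{\Sigma\cap\{z<\zeta\}}V$ and $|E(t)\Delta E(s)|\le\int_s^t\int_\Sigma|V|.$ These give \eqref{motion}.

Let $t_1=T<+\infty.$ The function $a^2+2mt$ is nondecreasing, so it suffices to exclude that $a$ has a positive limit at $T.$ Suppose it does. By \eqref{graph}, $u,$ $1/u$ and $u_z$ are bounded on $\{|z|\le7/4\}$ up to time $T.$ On $[5/4,7/4]$ the positive function $-u_z$ solves a linear uniformly parabolic equation in divergence form with bounded coefficients. By the Harnack inequality it stays away from zero at $z=3/2.$ The minimum principle for $\nu_z$ then shows that the cap $\Sigma\cap\{z\ge3/2\}$ is a graph over the horizontal plane with bounded gradient.

Thus $\p\widehat E(t)$ is covered by overlapping, uniformly Lipschitz graphs. They solve quasilinear uniformly parabolic equations with bounded forcing, so their gradients satisfy interior H\"older estimates \cite{LSU}. By \eqref{totalH}, $\lambda$ is H\"older continuous up to $T.$ The Schauder estimates give uniform $C^{2,\gamma}$ bounds for some $\gamma>0,$ and the flow extends past $T,$ a contradiction.
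\end{proof}

\end{document}
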